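\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\KB}{\mathbb{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\Aff}{\mathrm{Aff}}
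\newcommand{\modmod}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\rk}{rk}

\title[Determinants and discrepancies]{Determinants of direct images and discrepancies of derived blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the direct image of a perfect complex of rank $r$ along a virtual Cartier divisor $D$ has determinant $\sO(rD)$. We deduce the discrepancy formula for the derived blow-up along any centre with perfect conormal complex. This settles two conjectures of Yu~Zhao, for arbitrary derived stacks and in any characteristic. The proof rests on a general theorem which extends natural operations uniquely from closed immersions of smooth schemes to quasi-smooth closed immersions. As a further application, we show that the degree of the Knudsen--Mumford expansion of a projective quasi-smooth family is governed by its virtual dimension.
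\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Many computations of canonical bundles come down to one fact. If $i : D \hookrightarrow X$ is an effective Cartier divisor on a noetherian scheme and $\sE$ is a perfect complex of rank $r$ on $D$, then $\det(i_*\sE) \simeq \sO_X(rD)$. To prove it, one trivializes the determinant away from $D$ and measures the zeros and poles of this trivialization, following Knudsen and Mumford \cite{KM}.

The divisors of derived algebraic geometry, such as the exceptional divisors of derived blow-ups, are only \emph{virtual} Cartier divisors. Their local equations may be nilpotent or zero, so the complement of $D$ can be empty. Moreover, a line bundle on a derived scheme is not determined by its restriction to the classical truncation. In this paper we show that the formula holds nonetheless.

\subsection{Determinants of direct images}

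For $c=1$, the following statement was conjectured by Zhao \cite[\S 1.8]{ZhaoVan}.

\begin{thmX}\label{thm:A}
Let $i : Z \hookrightarrow X$ be a quasi-smooth closed immersion of derived stacks, of virtual codimension $c \ge 1$. Let $\sE$ be a perfect complex of rank $r$ on $Z$. Then we have:
\begin{enumerate}
\item If $c=1$, there is a canonical isomorphism $\det(i_*\sE) \simeq \sO_X(rZ)$.
\item If $c\ge 2$, there is a canonical isomorphism $\det(i_*\sE) \simeq \sO_X$.
\end{enumerate}
These isomorphisms commute with arbitrary base change and respect the tautological trivializations over $X \smallsetminus Z$.
\end{thmX}

We will in fact construct the isomorphisms on the K-theory space of $Z$, where the last two properties determine them up to contractible choice; see Theorem~\ref{thm:det}.

\subsection{Discrepancies}

Zhao's motivation was the following formula, also conjectured in \cite[\S 1.8]{ZhaoVan}.

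\begin{corX}\label{cor:B}
Let $Z \hookrightarrow X$ be a closed immersion of derived stacks whose conormal complex $\sL_{Z/X}[-1]$ is perfect of rank $r \in \Z$. Let $\pi : \Bl_{Z/X} \to X$ be the derived blow-up and $E$ its exceptional divisor. Then $\sL_\pi$ is perfect and
\[ \det(\sL_\pi) \simeq \sO((r-1)E). \]
In particular, if $X$ has a perfect cotangent complex over a base $S$, then
\[ \det(\sL_{\Bl_{Z/X}/S}) \simeq \pi^*\det(\sL_{X/S}) \otimes \sO((r-1)E). \]
\end{corX}

The conjecture concerned the case where $Z$ and $X$ are quasi-smooth over a base of characteristic zero. It was known for derived schemes over $\mathbf{C}$ whose blow-up is smooth \cite[Thm.~1.13]{ZhaoNest}. Corollary~\ref{cor:B} imposes no bound on the Tor-amplitude of the conormal complex, and $r$ may be zero or negative.

\subsection{Reduction to smooth pairs}

A \emph{pair} $(X,Z)$ of codimension $c$ is a quasi-smooth closed immersion $Z \hookrightarrow X$ of virtual codimension $c$ between affine derived schemes. Pairs and cartesian squares form an $\infty$-category $\sP_c$. We call a pair \emph{smooth} if both $X$ and $Z$ are smooth over $\Z$, and write $\sP_c^\sm \subseteq \sP_c$ for the full subcategory of smooth pairs. Given a presheaf $G$ on affine derived schemes, we write $G^\flat$ for the presheaf $(X,Z) \mapsto G(Z)$ on $\sP_c$.

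Theorem~\ref{thm:A} is deduced from the following general result.

\begin{thmX}\label{thm:C}
Let $c \ge 1$. Let $G$ be a presheaf of spaces (resp.\ spectra) on affine derived schemes which is left Kan extended from smooth affine $\Z$-schemes. Then for every Zariski sheaf of spaces (resp.\ spectra) $H$ on $\sP_c$, the restriction map
\[ \Maps_{\sP_c}(G^\flat, H) \to \Maps_{\sP_c^\sm}(G^\flat, H) \]
is invertible.
\end{thmX}

Thus a natural operation $G(Z) \to H(X,Z)$, or a homotopy between two such operations, need only be constructed when $X$ and $Z$ are smooth. The main example of $G$ is connective algebraic K-theory.

\subsection{Applications}

Theorem~\ref{thm:C} also shows that direct image along a quasi-smooth closed immersion of virtual codimension $c$ raises the motivic filtration on K-theory by $c$, with integral coefficients (Theorem~\ref{thm:fil}). We record two consequences.

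\subsubsection{The determinant of cohomology}

For a flat projective family of relative dimension $n$, the determinant of the cohomology of $L^{\otimes m}$ is a polynomial in $m$ of degree at most $n+1$ \cite[Thm.~4]{KM}. The fibres of a quasi-smooth family can have much larger dimension than its virtual dimension. It is the latter that bounds the degree.

\begin{corX}\label{cor:D}
Let $X$ be a quasi-compact quasi-separated classical scheme. Let $f : Z \to X$ be a quasi-smooth morphism of derived schemes, of relative virtual dimension $n$, which factors through a closed immersion into some $\bP^N_X$. Consider the homomorphism
\[ \lambda : K_0(Z) \to \pi_0\Pic(X), \qquad [\sE] \mapsto \det(f_*\sE). \]
\begin{enumerate}
\item If $n \le -2$, then $\lambda$ is trivial.
\item If $n=-1$ and $\sE$ has rank $r$, then $\lambda(\sE) = \lambda(\sO_Z)^{\otimes r}$.
\item If $n \ge -1$, then $\lambda$ vanishes on $[\sE]\cdot\prod_{a=1}^{n+2}(1-[L_a])$ for every perfect complex $\sE$ and all line bundles $L_1,\ldots,L_{n+2}$ on $Z$.
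\end{enumerate}
\end{corX}

By (iii), the function $m \mapsto \lambda(\sE\otimes L^{\otimes m})$ is polynomial of degree at most $n+1$. It also follows from (iii) that the virtual Deligne pairing
\[ \langle L_0,\ldots,L_n\rangle := \lambda\Big(\prod_{a=0}^n([L_a]-1)\Big) \]
is multiplicative in each variable. The base may be singular and nonreduced, and torsion in its Picard group is retained. Unlike Theorem~\ref{thm:A}, the corollary only concerns isomorphism classes.

\subsubsection{Transfers for local rings}

The second consequence involves only ordinary rings.

\begin{corX}\label{cor:E}
Let $A$ be a local ring and let $B$ be its quotient by a regular sequence of length $c\ge 1$ in the maximal ideal. Then the transfer $K_n(B) \to K_n(A)$ vanishes for $0 \le n \le c+1$.
\end{corX}

\subsection{Related works}

\subsubsection{Left Kan extension from smooth schemes}

The fact that connective K-theory is left Kan extended from smooth algebras is due to Bhatt and Lurie. Our main tool is a criterion for this property due to Mathew. Both appear in \cite[App.~A]{EHKSY}, and the same paper uses such extension arguments for moduli of finite quasi-smooth schemes. Theorem~\ref{thm:C} builds on these ideas. It allows the input of an operation to live on $Z$, and it makes $Z$ smooth along with $X$.

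\subsubsection{Derived blow-ups}

Virtual Cartier divisors and blow-ups in quasi-smooth centres were introduced by Khan and Rydh \cite{KR}, and blow-ups in arbitrary centres by Hekking \cite{Hekking}. We use the computations of the cotangent complexes of blow-ups and of derived Weil restrictions by Hekking, Khan and Rydh \cite{HKR}. Zhao observed that the first of these reduces Corollary~\ref{cor:B} to Theorem~\ref{thm:A}. His other conjectures in \cite[\S 1.8]{ZhaoVan}, on duality and on $L_\infty$-algebroids, are not treated here.

\subsubsection{Riemann--Roch theorems and Gysin maps}

The Riemann--Roch theorems for quasi-smooth morphisms in \cite{Annala,Khan} describe Chern characters of direct images with rational coefficients. Similarly, the range in Corollary~\ref{cor:E} is the one predicted rationally by the weights of the Adams operations \cite{Soule}. For flat families, the multiplicativity of the pairing above goes back to Deligne \cite{Deligne}; see \cite{Ducrot} for its relation to cube structures. Tang has constructed syntomic cycle classes for regular immersions \cite{Tang}, as well as Gysin maps in motivic homotopy theory without $\A^1$-invariance (see \cite{AHI}). We make no comparison with his maps.

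\section{Conventions and notation}

\subsection{Derived schemes}

We write $\Aff$ for the $\infty$-category of affine derived schemes, the opposite of that of animated commutative rings, and $\Aff^\sm$ for the full subcategory of smooth affine $\Z$-schemes. Tensor products, fibre products and direct images are derived. Presheaves on large $\infty$-categories take values in a larger universe.

A map of animated rings is a \emph{surjection} if it is surjective on $\pi_0$. A surjection $A \to B$ is \emph{henselian} if $\pi_0A$ is henselian along the kernel of $\pi_0A \to \pi_0B$.

For a $c$-tuple $f$ of elements of $A$ we put $A\modmod f = A \otimes_{\Z[t_1,\ldots,t_c]} \Z$. A closed immersion $Z \hookrightarrow X$ of derived schemes is \emph{quasi-smooth of virtual codimension $c$} if it has the form $\Spec(A\modmod f) \hookrightarrow \Spec(A)$ Zariski-locally on $X$. For derived stacks we ask for this after every affine base change. A \emph{virtual Cartier divisor} is the case $c=1$. Then $\sO_X(-Z) = \Fib(\sO_X \to i_*\sO_Z)$ is a line bundle, trivialized over $X \smallsetminus Z$. See \cite{KR}.

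\subsection{Left Kan extensions}

A presheaf of spaces on $\Aff$ is left Kan extended from $\Aff^\sm$ if and only if it is a colimit of presheaves represented by smooth affine schemes. The category of smooth $\Z$-algebras mapping to a given animated ring has finite coproducts, so it is sifted. Hence this left Kan extension commutes with $\Omega^\infty$ on presheaves of connective spectra.

\begin{thm}[Mathew, {\cite[Prop.~A.0.1]{EHKSY}}]\label{thm:mathew}
Let $R$ be a commutative ring and $\Phi$ a functor from animated $R$-algebras to spaces. Assume that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Phi$ preserves filtered colimits.
\item For every henselian surjection $A \to B$, the map $\Phi(A) \to \Phi(B)$ is surjective on $\pi_0$.
\item For all henselian surjections $A \to C \leftarrow B$, the map $\Phi(A\times_C B) \to \Phi(A)\times_{\Phi(C)}\Phi(B)$ is invertible.
\end{enumerate}
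Then $\Phi$ is left Kan extended from smooth $R$-algebras.
\end{thm}

\subsection{K-theory and determinants}

We write $K$ for the connective K-theory of perfect complexes and $\KB$ for the nonconnective theory. The latter satisfies Zariski descent. On $\Aff$, the presheaves $K$ and $\Omega^\infty K$ are left Kan extended from $\Aff^\sm$ \cite[App.~A]{EHKSY}.

We write $\Pic(X)$ for the space of line bundles on $X$. The determinant of perfect complexes \cite[\S 3]{STV} factors through a natural transformation
\[ \det : \Omega^\infty K \to \Pic \]
which is the determinant of \cite{KM} on classical schemes. On a derived stack it is defined by passing to the limit over all affines mapping to it.

For a presheaf $M$ of pointed spaces or spectra and a closed immersion $Z \hookrightarrow X$, we put
\[ M_Z(X) := \Fib\big(M(X) \to M(X\smallsetminus Z)\big). \]
Direct image along a quasi-smooth closed immersion preserves perfect complexes and commutes with base change. It therefore defines a map $i_* : K(Z) \to K_Z(X)$ which is natural with respect to cartesian squares.

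\section{Reduction to smooth pairs}

In this section we prove Theorem~\ref{thm:C}. We fix $c \ge 1$ and abbreviate $\sP = \sP_c$.

\subsection{Pairs}

The functor $\sP \to \Aff$, $(X,Z) \mapsto X$, is a right fibration. In other words,
\begin{equation}\label{eq:slice}
\sP_{/(X,Z)} \simeq \Aff_{/X}
\end{equation}
for every pair. The Zariski topology on $\sP$ is generated by the finite coverings of $X$ by affine opens. The members of such a covering of a smooth pair, and their intersections, are again smooth pairs. So the same coverings define a topology on $\sP^\sm$, and Zariski sheaves on $\sP$ restrict to Zariski sheaves on $\sP^\sm$.

\begin{defn}
A presheaf of spaces $M$ on $\sP$ is \emph{good} if the restriction map $\Maps_\sP(M,H) \to \Maps_{\sP^\sm}(M,H)$ is invertible for every Zariski sheaf of spaces $H$ on $\sP$.
\end{defn}

\begin{lem}\label{lem:good}
The presheaf represented by a smooth pair is good. Any colimit of good presheaves is good.
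\end{lem}

\begin{proof}
If $M$ is represented by a smooth pair $(X,Z)$, both mapping spaces are $H(X,Z)$ by the Yoneda lemma. The second claim holds because restriction of presheaves preserves colimits.
\end{proof}

\subsection{Framings}

A \emph{framing} of a pair is a morphism to the smooth pair $(\A^c,\{0\})$. We write $\Fr$ for the presheaf of framings, that is, the presheaf represented by $(\A^c,\{0\})$.

Let $X = \Spec(A)$, $Z = \Spec(B)$ and $I = \Fib(A \to B)$. A commutative square from $Z \hookrightarrow X$ to $\{0\} \hookrightarrow \A^c$ consists of $c$ elements of $A$ together with null-homotopies of their images in $B$. Such squares thus form the space $(\Omega^\infty I)^c$. A point $f$ of this space determines a map $A\modmod f \to B$, and we set
\[ C_f := \operatorname{Cofib}(A\modmod f \to B). \]
This is a perfect $A$-module whose formation commutes with base change. The square is cartesian if and only if $C_f \simeq 0$. Hence $\Fr(X,Z)$ is the union of those connected components of $(\Omega^\infty I)^c$ on which $C_f$ vanishes.

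Let $R = \Z[t_1,\ldots,t_c]$ and let $J \subseteq R$ be the ideal of the origin. An animated $R$-algebra $A$ determines a pair $(\Spec A, \Spec \bar A)$, where $\bar A = A \otimes_R \Z$. For this pair we have $I = A \otimes_R J$. We denote its space of framings by $\Fr(A)$.

\begin{prop}\label{prop:lke}
Let $Y$ be a smooth affine $\Z$-scheme and $n\ge 0$. Then the functor
\[ \Phi_n : A \mapsto Y(\bar A) \times \Fr(A)^{n} \]
on animated $R$-algebras is left Kan extended from smooth $R$-algebras.
\end{prop}

\begin{proof}
The conditions of Theorem~\ref{thm:mathew} are stable under finite products, so we may treat the factors separately.

For a connective $R$-module $M$, the functor $A \mapsto A\otimes_R M$ preserves filtered colimits and surjectivity on $\pi_0$. If $A \to C \leftarrow B$ are surjections, then $P = A\times_C B$ is also the fibre product in the stable $\infty$-category of $R$-modules. Therefore
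\begin{equation}\label{eq:milnor}
P \otimes_R M \simeq (A\otimes_R M) \times_{C \otimes_R M} (B \otimes_R M).
\end{equation}

Consider first the functor $A \mapsto Y(\bar A)$. Since $Y$ is smooth and affine, its functor of points preserves filtered colimits and all limits. Taking $M=\Z$ above, we get (a) and (c). If $A \to B$ is a henselian surjection, then so is $\bar A \to \bar B$, because a quotient of a henselian pair is henselian. As $\sL_Y$ is a projective module, deformation theory along the Postnikov tower gives $\pi_0 Y(\bar A) = Y(\pi_0\bar A)$, and likewise for $\bar B$. Points of a smooth affine scheme lift along henselian surjections of ordinary rings, by \cite[Tag~07M7]{Stacks}. This gives (b).

Taking $M=J$ shows that $A \mapsto (\Omega^\infty(A\otimes_R J))^c$ satisfies (a), (b) and (c). It remains to see that the same holds for the subfunctor $\Fr$ defined by the vanishing of $C_f$.

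For (a), a perfect module which vanishes over a filtered colimit of rings already vanishes at some stage.

For (b), lift a framing over $B$ to a point $f$ over $A$. The support of $C_f$ is a closed subset of $\Spec(A)$ disjoint from $\Spec(B)$. As the surjection is henselian, $\Spec(B)$ contains every closed point of $\Spec(A)$. So the support is empty, and $f$ is a framing.

For (c), let $f$ be a point over $P = A\times_C B$ whose images over $A$ and $B$ are framings. Then
\[ C_f \simeq (C_f\otimes_P A)\times_{C_f\otimes_P C}(C_f\otimes_P B) \simeq 0. \qedhere \]
\end{proof}

\subsection{Proof for smooth affine schemes}

\begin{prop}\label{prop:rep}
For every smooth affine $\Z$-scheme $Y$, the presheaf $Y^\flat : (X,Z) \mapsto \Maps(Z,Y)$ is good.
\end{prop}

\begin{proof}
By \eqref{eq:slice}, presheaves on $\sP$ equipped with a map to $\Fr$ are the same as presheaves on $\Aff_{/\A^c}$. The functor which forgets the map to $\Fr$ preserves colimits. It sends the presheaf represented by an $R$-algebra $A$ to the one represented by the pair $(\Spec A,\Spec\bar A)$, and this pair is smooth if $A$ is smooth over $R$.

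Under this identification, $Y^\flat \times \Fr^{n+1}$ with its last projection corresponds to $\Phi_n$. By Proposition~\ref{prop:lke}, it is therefore a colimit of presheaves represented by smooth pairs. By Lemma~\ref{lem:good} it is good.

Let $S$ be the subobject of the final presheaf consisting of the pairs which admit a framing. It is the geometric realization of the \v{C}ech nerve $\Fr^{\bullet+1}$. Thus
\[ Y^\flat \times S \simeq \varinjlim_{[n]\in\Delta^{\mathrm{op}}} Y^\flat\times\Fr^{n+1} \]
is good as well.

Every pair admits framings Zariski-locally. The base change of $Y^\flat\times S \to Y^\flat$ to any representable presheaf is therefore a covering sieve. Since colimits of presheaves are universal, we get
\[ \Maps_\sP(Y^\flat,H) \simeq \Maps_\sP(Y^\flat\times S,H) \]
for every Zariski sheaf $H$. The same argument applies on $\sP^\sm$. Hence $Y^\flat$ is good.
\end{proof}

\subsection{Proof in general}

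\begin{proof}[Proof of Theorem~\ref{thm:C}]
The functor $G \mapsto G^\flat$ preserves colimits. For presheaves of spaces, the claim thus follows from Proposition~\ref{prop:rep} and Lemma~\ref{lem:good}.

A presheaf of spectra which is left Kan extended from $\Aff^\sm$ is built under colimits from the presheaves $\Sigma^m\Sigma^\infty_+Y$, with $Y \in \Aff^\sm$ and $m \in \Z$. Maps from $(\Sigma^m\Sigma^\infty_+Y)^\flat$ to $H$ are the same as maps from $Y^\flat$ to the sheaf of spaces $\Omega^\infty\Sigma^{-m}H$. We conclude by Proposition~\ref{prop:rep} again.
\end{proof}

\begin{cor}\label{cor:towers}
Theorem~\ref{thm:C} also holds for maps of towers $G^\star$ and $H^\star$, provided that each $G^j$ is left Kan extended from $\Aff^\sm$ and each $H^j$ is a Zariski sheaf.
\end{cor}

\begin{proof}
The space of maps of towers is a limit of the spaces $\Maps((G^j)^\flat,H^{l})$, compatibly with restriction.
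\end{proof}

\section{Determinants}

\subsection{Statement}

For a pair $(X,Z)$, the space $\Pic_Z(X)$ classifies line bundles on $X$ with a trivialization over $X\smallsetminus Z$. The assignment $(X,Z) \mapsto \Pic_Z(X)$ is a Zariski sheaf on $\sP_c$. We define two natural transformations
\[ \delta,\rho : \Omega^\infty K(Z) \to \Pic_Z(X). \]
The first is $\delta = \det\circ\, i_*$. For $c\ge 2$, the second is constant with value the base point.

For $c=1$, let $r : Z \to \Z$ be a locally constant function. Each $Z_n = r^{-1}(n)$ is open and closed in $Z$, hence a virtual Cartier divisor on $X$, and almost all of them are empty. We set
\[ \sO_X(rZ) := \bigotimes_{n\in\Z} \sO_X(Z_n)^{\otimes n} \in \Pic_Z(X), \]
and define $\rho(x) = \sO_X(\rk(x)Z)$.

\begin{thm}\label{thm:det}
For every $c\ge 1$, the space of homotopies between the natural transformations $\delta$ and $\rho$ on $\sP_c$ is contractible.
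\end{thm}

\subsection{Proof for smooth pairs}

\begin{lem}\label{lem:detsm}
For a smooth pair $(X,Z)$, the space $\Pic_Z(X)$ is discrete, and $\delta$ and $\rho$ induce the same map $K_0(Z) \to \Pic_Z(X)$.
\end{lem}

\begin{proof}
The scheme $X$ is regular and $X\smallsetminus Z$ is dense. So $\Pic_Z(X)$ is equivalent to the set of divisors on $X$ supported on $Z$. If $c\ge 2$, this set has one element.

If $c=1$, we compare multiplicities at a generic point $\eta$ of $Z$. The ring $\sO_{X,\eta}$ is a discrete valuation ring with residue field $\kappa = \sO_{Z,\eta}$. Both multiplicities are additive functions of the image of the given class in $K_0(\kappa) = \Z$. On the generator, both are equal to $1$, since the determinant of $\sO_X(-Z) \to \sO_X$ is $\sO_X(Z)$ with its canonical section.
\end{proof}

\subsection{Proof in general}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:detsm}, the space of natural transformations $\Omega^\infty K(Z) \to \Pic_Z(X)$ on $\sP_c^\sm$ is discrete, and $\delta$ and $\rho$ define the same point of it. Now apply Theorem~\ref{thm:C} with $G = \Omega^\infty K$.
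\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Sending an affine derived scheme $U$ over $X$ to the pair $(U, Z_U)$, where $Z_U = Z\times_X U$, defines a functor $\Aff_{/X} \to \sP_c$. The complex $\sE$ determines a point of $\varprojlim_U \Omega^\infty K(Z_U)$. Since direct image commutes with base change, its image under $\delta$ in
\[ \varprojlim_U \Pic_{Z_U}(U) \simeq \Pic_Z(X) \]
is $\det(i_*\sE)$. Its image under $\rho$ is $\sO_X(rZ)$ if $c=1$, and $\sO_X$ if $c\ge 2$. The homotopy of Theorem~\ref{thm:det} identifies the two images, naturally in $X$.
\end{proof}

\begin{exam}
It does not suffice that $i_*\sE$ be perfect. Let $X = \bP^1$ and let $Z$ be the derived zero locus of the zero map $X \to \A^2$. Let $s : X \hookrightarrow Z$ be the inclusion of the classical truncation. Then $\sE = s_*\sO(1)$ is coherent, and $i_*\sE = \sO(1)$ has nontrivial determinant.
\end{exam}

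\section{Canonical bundles}

\subsection{Blow-ups}

Let $Z \hookrightarrow X$ be a closed immersion of derived stacks with perfect cotangent complex. Let $N \to Z$ be its derived normal bundle, which classifies cosections of $\sL_{Z/X}[-1]$. We use the following facts from \cite[\S\S 3.9, 4.3, 4.6]{HKR}.

\begin{thm}[Hekking--Khan--Rydh]\label{thm:hkr}
The exceptional divisor $j : E \hookrightarrow \Bl_{Z/X}$ is a virtual Cartier divisor, and $E \simeq [(N \smallsetminus Z)/\Gm]$ over $Z$. Moreover, there is a canonical isomorphism $\sL_{\Bl_{Z/X}/X} \simeq j_*\sL_{E/Z}$.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
The cotangent complex of $N \to Z$ is the pull-back of $\sL_{Z/X}[-1]$, so it is perfect of rank $r$. Passing to the quotient by $\Gm$, we find that $\sL_{E/Z}$ is perfect of rank $r-1$. By Theorem~\ref{thm:hkr}, the complex $\sL_\pi \simeq j_*\sL_{E/Z}$ is perfect. By Theorem~\ref{thm:A}, its determinant is $\sO((r-1)E)$. The second formula follows by taking determinants in the exact triangle $\pi^*\sL_{X/S} \to \sL_{\Bl_{Z/X}/S} \to \sL_\pi$.
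\end{proof}

Zhao writes $\sO(1)$ for $\sO(-E)$. In his notation the formula reads $\pi^*\det(\sL_{X/S}) \simeq \det(\sL_{\Bl_{Z/X}/S})\otimes\sO(r-1)$.

\subsection{Weil restrictions}

The same argument applies to the derived Weil restriction $h_*$, the right adjoint of base change along a morphism $h$.

\begin{cor}
Let $h : D \hookrightarrow T$ be a virtual Cartier divisor. Let $Y \to D$ be a morphism of derived stacks with perfect cotangent complex of rank $n$. Then $\det(\sL_{h_*(Y)/T})$ is the pull-back of $\sO_T(-nD)$.
\end{cor}

\begin{proof}
Let $h' : D' \hookrightarrow h_*(Y)$ be the base change of $h$, and let $\varepsilon : D' \to Y$ be the counit. By \cite[\S\S 2.8, 3.1]{HKR} we have
\[ \sL_{h_*(Y)/T} \simeq h'_*\big(\varepsilon^*\sL_{Y/D}\otimes\sO_{D'}(D')[-1]\big). \]
The complex in parentheses is perfect of rank $-n$, so Theorem~\ref{thm:A} applies.
\end{proof}

For example, take $h$ to be the zero section of $X\times\A^1$. Then $h_*(Y)$ is the deformation to the normal bundle of $Y \to X$ \cite[\S 3.3]{HKR}, and its canonical bundle relative to $X \times \A^1$ is trivial.

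\section{The motivic filtration}

In this section we prove an analogue of Theorem~\ref{thm:A} which identifies the leading term of $i_*\sE$ in every codimension.

\subsection{Definitions}

For a smooth $\Z$-scheme $X$, let $\F^jK(X)$ be the value on $X$ of the $j$th effective cover of the motivic spectrum $\mathrm{KGL}$ over $\Z$. We use the following known properties; see \cite{Bachmann,BEM,Spitzweck}.
\begin{enumerate}[label={(F\arabic*)}]
\item\label{F1} The $\F^jK$, for $j\ge 0$, form a multiplicative filtration of $\F^0K = K$ by $\A^1$-invariant Nisnevich sheaves.
\item\label{F2} The graded piece $\gr^jK$ is the motivic complex $\Z(j)[2j]$. In particular $\gr^0K(X) = H^0(X,\Z)$ via the rank, and $\gr^1K(X) = R\Gamma(X,\Gm)[1]$.
\item\label{F3} The Zariski stalks of $\F^jK$ are $j$-connective.
\end{enumerate}
Property \ref{F3} holds because the connectivity of $\F^jK(X)$ tends to infinity with $j$, uniformly for $X$ of bounded dimension, and because the Zariski sheaves $\mathcal{H}^m(\Z(j))$ vanish for $m>j$ \cite[Cor.~4.4]{Geisser}.

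Following \cite{EM,Bouis}, we define $\F^jK$ on all of $\Aff$ by left Kan extension from $\Aff^\sm$. We still have $\F^0K = K$. We also still have $\gr^0K = H^0(-,\Z)$, since this presheaf is a filtered colimit of finite disjoint unions of copies of $\Spec(\Z)$.

Let $\F^j\sK$ be the Zariski sheafification of $\F^jK$, regarded as a sheaf on derived schemes. It agrees with $\F^jK$ on smooth $\Z$-schemes and on spectra of local rings. By Zariski descent there is a natural map $\F^0\sK \to \KB$.

\begin{lem}\label{lem:local}
Let $A$ be an ordinary local ring. Then $\F^jK(A)$ is $j$-connective, $\gr^0K(A) \simeq \Z$, and $\gr^1K(A) \simeq A^\times[1]$.
\end{lem}

\begin{proof}
Consider the colimit-preserving functor which left Kan extends a presheaf on $\Aff^\sm$ and evaluates the result at $A$. For a finite affine open covering $\{U_a\}$ of $Y \in \Aff^\sm$, the map $\coprod_a U_a(A) \to Y(A)$ is surjective. Hence this functor inverts the augmentation of the \v{C}ech nerve of the covering, and therefore all Zariski-local equivalences.

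By \ref{F3}, the map of presheaves $\tau_{\ge j}\F^jK \to \F^jK$ on $\Aff^\sm$ is invertible on stalks. It is then a Zariski-local equivalence, because smooth affine schemes are noetherian of finite dimension. Colimits of $j$-connective spectra are $j$-connective, which proves the first claim. The second was noted above. For the third, $\Gm[1] \to \gr^1K$ is a Zariski-local equivalence by \ref{F2}, and $\Gm$ is a smooth affine scheme.
\end{proof}

\subsection{Statement}

\begin{thm}\label{thm:fil}
Let $c \ge 1$. There is a map of towers of spectra
\[ \F^jK(Z) \to \F^{j+c}\sK_Z(X), \qquad j\ge 0, \]
natural in $(X,Z)\in\sP_c$. For $j=0$, its composite with the map to $\KB_Z(X)$ is naturally homotopic to $i_*$.
\end{thm}

\subsection{Proof for vector bundles}\label{ssec:vb}

Let $\sV$ be the category of rank $c$ vector bundles $p : N \to Z$ over smooth affine schemes, with pull-back squares as morphisms. Zero sections define a functor $\sV \to \sP_c^\sm$. We first construct the map and the homotopy on $\sV$.

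The Thom space of $N$ is Zariski-locally a $c$-fold $\bP^1$-suspension, so its suspension spectrum is $c$-effective. Consequently $\F^cK_Z(N) \to K_Z(N)$ is invertible. The class $0_*(1) \in K_Z(N)$, which is natural in $N$, thus lifts uniquely to a natural class $\theta_N \in \F^cK_Z(N)$. By multiplicativity we obtain a natural map of towers
\[ \F^jK(Z) \to \F^{j+c}K_Z(N), \qquad x \mapsto p^*(x)\cdot\theta_N. \]
The required homotopy is the projection formula $p^*(x)\cdot 0_*(1) \simeq 0_*(x)$.

\subsection{Proof in general}

\begin{proof}[Proof of Theorem~\ref{thm:fil}]
Let $(X,Z)$ be a smooth pair with normal bundle $N$, and let $D$ be its classical deformation to the normal cone, the spectrum of the extended Rees algebra. The fibres over $1$ and $0$ give morphisms of smooth pairs
\begin{equation}\label{eq:zigzag}
(X,Z) \to (D, Z\times\A^1) \leftarrow (N,Z),
\end{equation}
functorial in $(X,Z) \in \sP_c^\sm$. The presheaves $(X,Z) \mapsto \F^jK(Z)$ invert these morphisms by $\A^1$-invariance. The presheaves $(X,Z) \mapsto \F^jK_Z(X)$, including $\F^0K_Z(X) = \KB_Z(X)$, invert them by \ref{F1} and homotopy purity \cite[\S 3, Thm.~2.23, Prop.~2.24]{MV}. Moreover, $i_*$ is natural with respect to \eqref{eq:zigzag}. We may therefore transport the map and the homotopy of \S\ref{ssec:vb} along \eqref{eq:zigzag}. This defines them on $\sP_c^\sm$.

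Each $\F^jK$ is left Kan extended from $\Aff^\sm$, and each $(X,Z) \mapsto \F^{j+c}\sK_Z(X)$ is a Zariski sheaf. So the map of towers extends to $\sP_c$ by Corollary~\ref{cor:towers}. The homotopy extends by Theorem~\ref{thm:C}, applied with $G=K$ and $H(X,Z) = \KB_Z(X)$.
\end{proof}

\begin{cor}\label{cor:lead}
Let $i : Z \hookrightarrow X$ be a quasi-smooth closed immersion of virtual codimension $c\ge 1$ between quasi-compact quasi-separated derived schemes. There is a class $[Z] \in \pi_0\gr^c\sK_Z(X)$ with the following property. For every $x \in K_0(Z)$ of constant rank $r$, the class $i_*(x)$ lifts to an element of $\pi_0\F^c\sK_Z(X)$ whose image in $\pi_0\gr^c\sK_Z(X)$ is $r[Z]$. In particular, if $r=0$, then $i_*(x)$ lifts to $\pi_0\F^{c+1}\sK_Z(X)$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:fil} to the pairs $(U,Z_U)$, for $U$ affine over $X$, and pass to the limit. The class $x$ determines an element of $\pi_0\varprojlim_U K(Z_U)$, whose image is the desired lift. On zeroth graded pieces we get a homomorphism
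\[ H^0(Z,\Z) = \pi_0\varprojlim_U \gr^0K(Z_U) \to \pi_0\gr^c\sK_Z(X). \]
We take $[Z]$ to be the image of $1$.
\end{proof}

\subsection{Local rings}

\begin{proof}[Proof of Corollary~\ref{cor:E}]
Since the sequence is regular, $(\Spec A,\Spec B)$ is a pair of codimension $c$. Put $j = \min(n,2)$. By Lemma~\ref{lem:local} we have $\pi_n\gr^lK(B) = 0$ for $0 \le l<j$. Hence $\pi_n\F^jK(B) \to K_n(B)$ is surjective. By Theorem~\ref{thm:fil}, its composite with the transfer factors through $\pi_n\F^{j+c}K(A)$. This group vanishes by Lemma~\ref{lem:local}, because $n<j+c$.
\end{proof}

\section{Projective morphisms}

\subsection{Projective bundles}

To push forward along $\bP^N_X \to X$ we use the motivic filtration of Bouis \cite{Bouis,BouisPB}, which extends that of Elmanto and Morrow \cite{EM} to mixed characteristic.

\begin{thm}[Bouis]\label{thm:bouis}
On quasi-compact quasi-separated classical schemes, there is a multiplicative filtration $\Fil^\star\KB$, with $\Fil^j\KB = \KB$ for $j\le 0$, such that:
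\begin{enumerate}
\item Each $\Fil^j\KB$ is a Zariski sheaf and commutes with filtered colimits of rings.
\item On smooth $\Z$-schemes there is a natural filtered map $\F^\star K \to \Fil^\star\KB$ which is the identity on K-theory. By left Kan extension and sheafification it induces $\F^\star\sK \to \Fil^\star\KB$.
\item For a local ring $A$, the induced map $\gr^jK(A) \to \gr^j\KB(A)$ is bijective on $\pi_m$ for $m\ge j$.
\item The powers of the first Chern class of $\sO(1)$ induce isomorphisms
\[ \bigoplus_{l=0}^N \gr^{j-l}\KB(X) \simeq \gr^j\KB(\bP^N_X). \]
\end{enumerate}
\end{thm}

We write $\Fil^jK_0(X) \subseteq K_0(X)$ for the image of $\pi_0\Fil^j\KB(X)$.

\begin{lem}\label{lem:push}
Let $q : \bP^N_X \to X$ be the projection. Then $q_*$ maps $\Fil^jK_0(\bP^N_X)$ into $\Fil^{j-N}K_0(X)$.
\end{lem}

\begin{proof}
The class $\xi = 1-[\sO(-1)]$ lifts to $\pi_0\F^1K(\bP^N_\Z)$. Its image in $\gr^1$ is the first Chern class of $\sO(1)$, up to sign. Multiplication by the powers of this lift defines a filtered map
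\[ \bigoplus_{l=0}^N \Fil^{j-l}\KB(X) \to \Fil^j\KB(\bP^N_X). \]
It is invertible for $j\le 0$ by the projective bundle formula in K-theory. By Theorem~\ref{thm:bouis}(iv) and induction, it is invertible for all $j$. So every element of $\Fil^jK_0(\bP^N_X)$ has the form $\sum_{l=0}^N q^*(a_l)\,\xi^l$ with $a_l \in \Fil^{j-l}K_0(X)$. Since $q_*(\xi^l) = 1$ for $0\le l\le N$, its direct image is $\sum_l a_l$.
\end{proof}

\begin{lem}\label{lem:kill}
The determinant is trivial on $\Fil^2K_0(X)$.
\end{lem}

\begin{proof}
Let $A$ be a local ring and put $Q = \KB(A)/\Fil^2\KB(A)$. By Lemma~\ref{lem:local} and Theorem~\ref{thm:bouis}(iii) for $j=0,1$, the group $\pi_2Q$ vanishes, the map $K_1(A) \to \pi_1Q$ is bijective, and the map $K_0(A) \to \pi_0Q$ is injective. The long exact sequence then gives $\pi_0\Fil^2\KB(A) = \pi_1\Fil^2\KB(A) = 0$.

Thus the sheaf of spaces $\Omega^\infty\Fil^2\KB$ on the small Zariski site of $X$ has simply connected stalks, and its $1$-truncation is the final sheaf. As $X$ is classical, the sheaf $\Pic$ on this site is $1$-truncated. So the pointed map $\det : \Omega^\infty\Fil^2\KB \to \Pic$ is null-homotopic. The claim follows by taking global sections.
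\end{proof}

\subsection{The determinant of cohomology}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Write $f = q\circ i$ with $i : Z \hookrightarrow \bP^N_X$ a closed immersion. Since $f$ is quasi-smooth and $q$ is smooth, $i$ is quasi-smooth of virtual codimension $c = N-n$.

If $n\le -2$, then $c\ge N+2$. For every $x \in K_0(Z)$, Corollary~\ref{cor:lead} and Theorem~\ref{thm:bouis}(ii) show that $i_*(x) \in \Fil^{N+2}K_0(\bP^N_X)$. (If the rank of $x$ is not constant, we apply this to the finitely many open and closed subschemes of $Z$ on which it is.) By Lemmas~\ref{lem:push} and \ref{lem:kill}, $\lambda(x)$ is trivial. This proves (i).

If $n=-1$, then $c=N+1$. The class $x = [\sE]-r[\sO_Z]$ has rank zero, so again $i_*(x) \in \Fil^{N+2}K_0(\bP^N_X)$ by Corollary~\ref{cor:lead}. This proves (ii) in the same way.

For (iii), let $e : Z' \hookrightarrow Z$ be the derived zero locus of the zero cosection $\bigoplus_{a=1}^{n+2} L_a \to \sO_Z$. The Koszul complex and the projection formula give
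\[ [e_*e^*\sE] = [\sE]\cdot\prod_{a=1}^{n+2}(1-[L_a]). \]
The morphism $f\circ e$ is quasi-smooth of relative virtual dimension $-2$ and factors through the closed immersion $i\circ e$. So (iii) follows from (i), applied to $f\circ e$ and $e^*\sE$.
\end{proof}

\end{document}
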